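\documentclass[12pt,reqno,a4paper]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\SS{\mathbb{S}}
\def\G{\mathcal{G}}
\def\bW{\mathbf{W}}
\def\bM{\mathbf{M}}
\def\bY{\mathbf{Y}}
\def\om{\omega}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Necessary and sufficient conditions for the iterated invariance principle for random dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the quenched iterated weak invariance principle for observables that admit a fiberwise square integrable martingale decomposition. It holds with convergence of moments exactly when the normalized sums and iterated sums are bounded in mean. No integrability over the environment is assumed. We also find the exact range of integrability exponents in the theorem of Dragi\v cevi\'c and Hafouta, and prove quenched homogenization for fast-slow systems throughout this range. The proofs combine inducing on the base with pathwise estimates for the coboundary.
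\end{abstract}

\section{Introduction}

Birkhoff sums of a chaotic dynamical system often behave like sums of independent random variables. After normalization they obey the central limit theorem (CLT) and converge, as processes, to a Brownian motion. The latter statement is the weak invariance principle (WIP).

The iterated WIP describes the joint limit of
\[
\frac1{\sqrt n}\sum_{0\le k<[nt]}X_k \qquad\text{and}\qquad \frac1n\sum_{0\le k<l<[nt]}X_k\otimes X_l .
\]
Kelly and Melbourne~\cite{KM} showed, using rough path theory, that this limit identifies the stochastic differential equation that arises in the homogenization of a fast-slow system. The moment requirements were later reduced by working with $p$-variation norms~\cite{CFKMZ}. Galton and Melbourne~\cite{GM} proved the iterated WIP for bounded observables of noninvertible maps under Gordin's $L^1$ criterion, and left the invertible case open. Related results for Markov and stationary processes appear in~\cite{DOP,EFO}.

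In a random dynamical system the map changes with time. An ergodic system $(\Omega,\mathcal F,\PP,\sigma)$ models the environment, the evolution is $T_\om^{(n)}=T_{\sigma^{n-1}\om}\circ\cdots\circ T_\om$, and $X_k=v_{\sigma^k\om}\circ T_\om^{(k)}$. A quenched theorem concerns the law of this sequence under an equivariant measure $\mu_\om$, for almost every fixed $\om$. Mixing is usually expressed by an estimate for the transfer operators on a Banach space $\mathcal H$ whose norm dominates the $L^\infty(\mu_\om)$ norms:
\begin{equation}\label{decay}
\Big\|L_\om^{(n)}\varphi-\int\varphi\,d\mu_\om\Big\|_{L^\infty(\mu_{\sigma^n\om})}\le K(\om)A_n(\om)\|\varphi\|_{\mathcal H}.
\end{equation}
The difficulty is that $K$ and $A_n$ need not be uniform in $\om$. For the CLT this has been handled by inducing on the base~\cite{Kifer,Haf}, by a scaling condition on the observable~\cite{DS,DHS}, and by integrability assumptions on the random constants~\cite{DHL,Auer}.

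The quenched iterated WIP was obtained by Dragi\v cevi\'c and Hafouta~\cite{DH}. Their main theorem assumes \eqref{decay} together with
\begin{equation}\label{moments}
\|v_\om\|_{\mathcal H}\in L^p(\PP),\qquad K\in L^r(\PP),\qquad \sum_{n\ge1}\|A_n\|_{L^{q_0}(\PP)}<\infty,
\end{equation}
where $\frac1p+\frac1r+\frac1{q_0}\le\frac14$. They deduce homogenization when all bounds are uniform in $\om$. They leave the nonuniform case open, because the moment bounds needed for tightness in H\"older norms are not available there. We know of no later improvement of either result.

Our first aim is to replace the moment assumptions by a necessary and sufficient condition. Suppose only that the martingale decomposition exists in $L^2(\mu_\om)$ for almost every $\om$. Theorem~\ref{iff} shows that the quenched iterated WIP holds, with convergence of the natural moments, if and only if
\[
\E_{\mu_\om}\max_{j\le n}\Big(\Big|\sum_{k<j}X_k\Big|^2+\Big|\sum_{k<l<j}X_k\otimes X_l\Big|\Big)=O(n)
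\]
on a set of environments of positive probability. The same equivalence holds in each variation topology of order greater than $2$. One might hope that tightness alone suffices, but Proposition~\ref{tight} shows that it does not. An exact criterion for weak convergence without moments, valid for adapted observables whose martingale part is square integrable, is given in Theorem~\ref{weak}.

Our second aim is to determine the range of exponents in \eqref{moments}. Theorem~\ref{range} proves the iterated WIP, in the rough path topology, whenever
\begin{equation}\label{sharp}
\frac2p+\frac1r+\frac1{q_0}\le1 .
\end{equation}
It needs only $L^1$ decay in \eqref{decay}. For every triple that violates \eqref{sharp}, Theorem~\ref{counter} gives an example where the CLT fails, and another where the WIP holds but the iterated sums diverge. Theorem~\ref{homog} gives quenched homogenization in the whole range \eqref{sharp}, which settles the problem left open in~\cite{DH}. The underlying sufficient condition, Theorem~\ref{suff}, does not require the observable to be adapted. For a trivial environment it answers the question of Galton and Melbourne on invertible maps.

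We use Gordin's decomposition~\cite{Gordin}, the time reversal of~\cite{KM}, and, as in~\cite{GM}, iterated sums with only one martingale factor. Variation bounds for such sums were applied to invariance principles in~\cite{DOP}; we take them from~\cite{FZK}. Inducing on the base is due to Kifer~\cite{Kifer}. The passage from $O(n)$ to $o(n)$ in Theorem~\ref{iff} is in the spirit of Tanny's zero-one law~\cite{Tanny}. The hypothesis of Theorem~\ref{suff} is modeled on that of Dedecker and Rio~\cite{DR}; see~\cite{DMP} for a quenched ordinary WIP under a condition of this type. The additional ingredients are a pathwise bound for the coboundary and the replacement of a general observable by an adapted one (Lemmas~\ref{path} and~\ref{adapt}).

\section{Preliminaries}

Let $\sigma$ be an invertible ergodic measure preserving map of a probability space $(\Omega,\mathcal F,\PP)$, and let $(M,\mathcal B)$ be a measurable space. We are given maps $T_\om\colon M\to M$, jointly measurable in $(\om,x)$, and a measurable family of probability measures with $(T_\om)_*\mu_\om=\mu_{\sigma\om}$. On $X=\Omega\times M$ put
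\[
\tau(\om,x)=(\sigma\om,T_\om x),\qquad d\mu=d\mu_\om\,d\PP(\om).
\]
As in~\cite{DH}, we assume throughout that $\mu$ is ergodic. We regard $\mu_\om$ as a measure on $\{\om\}\times M$ and denote its expectation by $\E_\om$. Vectors and matrices carry the Euclidean norm.

For functions $f,g$ on $X$ write $f_\om=f(\om,\cdot)$, $f_k=f\circ\tau^k$, and
\[
S_{i,j}f=\sum_{i\le k<j}f_k,\qquad \SS_{i,j}(f,g)=\sum_{i\le k<l<j}f_k\otimes g_l,\qquad \SS_{i,j}f=\SS_{i,j}(f,f).
\]
We abbreviate $S_n=S_{0,n}$ and $\SS_n=\SS_{0,n}$, and set $\Gamma_{i,j}(f)=|S_{i,j}f|^2+|\SS_{i,j}f|$. Given a measurable $v\colon X\to\R^e$, we study under $\mu_\om$ the process
\[
\bW_n(t)=(W_n(t),\mathbb W_n(t))=\big(n^{-1/2}S_{[nt]}v,\ n^{-1}\SS_{[nt]}v\big).
\]
Its limit will be
\[
\bW^{\Sigma,E}(t)=\Big(W(t),\ \int_0^tW\otimes dW+tE\Big),
\]
where $W$ is a Brownian motion with covariance $\Sigma$, possibly degenerate, the integral is It\^o's, and $E\in\R^{e\times e}$.

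For an array $(\Xi_{s,t})_{0\le s\le t\le1}$ and $1\le\kappa\le\infty$, let $V_\kappa(\Xi)$ be the supremum of $\|(\Xi_{t_l,t_{l+1}})_l\|_{\ell^\kappa}$ over finite increasing sequences $(t_l)$. For arrays indexed by the integers in $[0,n]$ we write $V_\kappa^n$. These quantities decrease with $\kappa$, and
\begin{equation}\label{interp}
V_\kappa\le V_{\kappa'}^{\kappa'/\kappa}\,V_\infty^{1-\kappa'/\kappa}\qquad(\kappa'<\kappa).
\end{equation}
A c\`adl\`ag path $\bY=(Y,\mathbb Y)$ starting at $0$ has increments $Y_{s,t}=Y(t)-Y(s)$ and $\mathbb Y_{s,t}=\mathbb Y(t)-\mathbb Y(s)-Y(s)\otimes Y_{s,t}$. Put
\[
d_\kappa(\bY,\bY')=V_\kappa\big(|Y_{s,t}-Y'_{s,t}|^2+|\mathbb Y_{s,t}-\mathbb Y'_{s,t}|\big),\qquad \|\bY\|_\kappa=d_\kappa(\bY,0).
\]
Then $d_\kappa$ satisfies the triangle inequality up to a factor $2$. It defines the $2\kappa$-variation rough path topology for $1<\kappa<3/2$, and the uniform topology for $\kappa=\infty$. Note that $\|\bW_n\|_\kappa=n^{-1}V_\kappa^n(\Gamma(v))$.

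We say that $\bW_n\to\bW^{\Sigma,E}$ \emph{in $d_\kappa$-mean} under $\mu_\om$ if for each $n$ the two processes can be coupled so that $\E\,d_\kappa(\bW_n,\bW^{\Sigma,E})\to0$. The scaling $\bY\mapsto(u^{-1/2}Y(u\,\cdot),u^{-1}\mathbb Y(u\,\cdot))$ takes $\bW_n$ to $\bW_{un}$ and preserves the law of $\bW^{\Sigma,E}$. Hence this convergence extends to real $n\to\infty$ and to every compact time interval. In particular it implies weak convergence in $D([0,\infty),\R^e\times\R^{e\times e})$, which is the iterated WIP of~\cite{DH}.

\begin{lemma}\label{erg}
Let $f\in L^1(\mu)$ have mean $\bar f$, and let $1<\kappa\le\infty$. For a.e.\ $\om$,
\[
\E_\om\|(f_k)_{0\le k\le n}\|_{\ell^\kappa}=o(n)\qquad\text{and}\qquad \E_\om V_\kappa^n\big(S(f-\bar f)\big)=o(n).
\]
In particular $n^{-1}S_nf\to\bar f$ in $L^1(\mu_\om)$.
\end{lemma}

\begin{proof}
For bounded $f$ the first claim is clear. The second follows from \eqref{interp} with $\kappa'=1$, Birkhoff's theorem for $\tau$ and bounded convergence. In general write $f=f'+f''$ with $f'$ bounded. The contribution of $f''$ to either expectation is at most $\sum_{k\le n}\E_{\sigma^k\om}|f''|+n\|f''\|_{L^1(\mu)}$. By Birkhoff's theorem for $\sigma$ this equals $2n\|f''\|_{L^1(\mu)}+o(n)$. Let $\|f''\|_{L^1(\mu)}\to0$ along a sequence.
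\end{proof}

Convergence in mean identifies the coefficients of the limit.

\begin{lemma}\label{GK}
Suppose that for a.e.\ $\om$ we have $v_\om\in L^2(\mu_\om)$ and $\bW_n\to\bW^{\Sigma,E}$ in $d_\infty$-mean. Then $v\in L^2(\mu)$ and
\[
E=\lim_{n\to\infty}\E_\om\mathbb W_n(1),\qquad \Sigma=\int v\otimes v\,d\mu+E+E^T.
\]
If moreover $\sum_{l\ge1}\int|\E_\om[v\otimes v_l]|\,d\PP<\infty$, then
\begin{equation}\label{green}
E=\sum_{l\ge1}\int v\otimes(v\circ\tau^l)\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
The expectations of $\mathbb W_n(1)$ and $W_n(1)\otimes W_n(1)$ converge to $E$ and $\Sigma$. Take $\E_\om$ in
\begin{equation}\label{sym}
S_nv\otimes S_nv=\SS_nv+(\SS_nv)^T+S_n(v\otimes v)
\end{equation}
and apply Birkhoff's theorem, first to the trace. This gives the first assertions. With $C_l(\om)=\E_\om[v\otimes v_l]$ we have $\E_\om\SS_nv=\sum_{l\ge1}\sum_{0\le k<n-l}C_l(\sigma^k\om)$. Apply Birkhoff's theorem to $C_1,\dots,C_{l_0}$ and to $\sum_{l>l_0}|C_l|$, and let $l_0\to\infty$.
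\end{proof}

\section{Martingale decomposition}

Fix a $\sigma$-algebra $\G\subset\mathcal F\otimes\mathcal B$ that contains the sets $A\times M$, $A\in\mathcal F$, and satisfies $\tau^{-1}\G\subset\G$. Put $\G_k=\tau^{-k}\G$. A \emph{martingale decomposition} of $v$ is a $\mu$-a.e.\ identity
\begin{equation}\label{dec}
v=m+\chi\circ\tau-\chi,
\end{equation}
where $\chi$ is measurable, $m$ is $\G$-measurable, and for a.e.\ $\om$ we have $\E_\om|m|<\infty$ and $\E_\om[m\mid\G_1]=0$. By equivariance, $(m_k)$ is then a reverse martingale difference sequence for $(\G_k)$ under $\mu_\om$.

For expanding maps one takes $\G=\mathcal F\otimes\mathcal B$. Let $L_\om\colon L^1(\mu_\om)\to L^1(\mu_{\sigma\om})$ be the operator dual to composition with $T_\om$, and put $L_\om^{(n)}=L_{\sigma^{n-1}\om}\cdots L_\om$. Whenever these operators are used we assume that $\mathcal B$ is countably generated, and choose jointly measurable versions. If the series
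\begin{equation}\label{chi}
\chi_\om=\sum_{n\ge1}L^{(n)}_{\sigma^{-n}\om}v_{\sigma^{-n}\om}
\end{equation}
converges absolutely in $L^1(\mu_\om)$ for a.e.\ $\om$, then $L_\om(v_\om+\chi_\om)=\chi_{\sigma\om}$. The function $m$ defined by \eqref{dec} therefore satisfies $L_\om m_\om=0$, and we have a martingale decomposition. For hyperbolic maps $\G$ is generated by stable leaves, and $v,\chi$ need not be $\G$-measurable.

The next two lemmas are pathwise.

\begin{lemma}\label{ident}
If $v=u+g\circ\tau-g$, then
\[
\SS_{i,j}v=\SS_{i,j}(u,v)+\sum_{i\le k<j}(g_k-g_i)\otimes v_k,\qquad
\SS_{i,j}(u,v)=\SS_{i,j}u+\sum_{i\le k<j}u_k\otimes(g_j-g_{k+1}).
\]
Consequently, with $h=g\otimes v-u\otimes g_1$,
\begin{equation}\label{main}
\SS_{i,j}v=\SS_{i,j}u+S_{i,j}h+S_{i,j}u\otimes g_j-g_i\otimes S_{i,j}v .
\end{equation}
\end{lemma}

\begin{proof}
Write $\SS_{i,j}v=\sum_kS_{i,k}v\otimes v_k$ and $\SS_{i,j}(u,v)=\sum_ku_k\otimes S_{k+1,j}v$, and telescope the inner sums.
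\end{proof}

Put $\osc_{i,j}g=\max_{i\le k,l\le j}|g_k-g_l|$ and $S^*_{i,j}u=\max_{i\le k\le l\le j}|S_{k,l}u|$. Since this maximum is attained on a subinterval, $V^n_\kappa((S^*u)^2)=V_\kappa^n(|Su|^2)$.

\begin{lemma}\label{path}
\textup{(i)} If $v=u+g\circ\tau-g$ and $F=|v|(|v|+|g|)$, then, with $C$ depending only on $e$,
\[
|S_{i,j}v|^2+(\osc_{i,j}g)^2\le C\big((S^*_{i,j}u)^2+S_{i,j}F\big).
\]
\textup{(ii)} For any functions $g,y$, any $l\in[i,j]$ and $\delta\in\{0,1\}$,
\[
\Big|\sum_{i\le k<j}(g_{k+\delta}-g_l)\otimes y_k\Big|\le S_{i,j}(|g_\delta||y|)+2\,(\osc_{i,j}g)\,|S_{i,j}y| .
\]
\end{lemma}

\begin{proof}
(i) We may argue one coordinate at a time. Let $\Lambda=S^*_{i,j}u$, $z_k=S_{i,k}u+g_k$ and $\psi(x)=\int_0^x(|s|-\Lambda)_+\,ds$. Then $z_{k+1}-z_k=v_k$ and $(|z_k|-\Lambda)_+\le|g_k|$. Hence $|\psi(z_{k+1})-\psi(z_k)|\le F_k$. Among intervals of a given length, the integral of $\psi'$ is smallest on the centered one, so $|\psi(x)-\psi(x')|\ge(|x-x'|/2-\Lambda)_+^2$. For $i\le k\le l\le j$ we obtain
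\[
|S_{k,l}v|=|z_l-z_k|\le2\Lambda+2(S_{i,j}F)^{1/2}.
\]
Finally, $g_l-g_k=S_{k,l}v-S_{k,l}u$.

(ii) If $|g_l|\le2\osc_{i,j}g$, expand the bracket. Otherwise $|g_k-g_l|\le\osc_{i,j}g\le|g_k|$ for all $k\in[i,j]$, and the first term on the right suffices.
\end{proof}

We now replace $v$ by an adapted observable with the same martingale part. Its sums follow the martingale, in reversed time, with a prescribed bound on their speed. The monotone construction resembles that of Loynes~\cite{Loynes}.

\begin{lemma}\label{adapt}
Let \eqref{dec} be a martingale decomposition with $m\in L^1(\mu)$. Suppose that some $\G$-measurable function $w>0$ satisfies
\begin{equation}\label{w}
|v|\le w\qquad\text{and}\qquad\int w\,(w+|\chi|)\,d\mu<\infty .
\end{equation}
Then $m\in L^2(\mu)$, and there are $\G$-measurable $v',\chi'$ with
\[
v'=m+\chi'\circ\tau-\chi',\qquad |v'|\le Cw,\qquad w\chi'\in L^1(\mu).
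\]
\end{lemma}

\begin{proof}
We may assume $e=1$. Let $\langle y\rangle$ be the point of $[-2w,2w]$ nearest to $y$. Put $\Phi(z)=m+z-\langle m+z\rangle$ and $\zeta=|\chi|+3w$. At each point of $X$ the map $\Phi$ is continuous and nondecreasing. For real $z$ let $\gamma'=z-\chi_1$ and $\gamma=\Phi(z)-\chi$. By \eqref{dec}, $\gamma=\gamma'+v-\langle v+\chi+\gamma'\rangle$. If $|\gamma'|\ge\zeta$, the last term equals $2w\operatorname{sgn}\gamma'$. Therefore
\begin{equation}\label{drift}
|\gamma-\gamma'|\le3w,\qquad\text{and}\qquad |\gamma|\le|\gamma'|-w\ \text{ when }|\gamma'|\ge\zeta .
\end{equation}
In all cases $|\gamma|\le\max(|\gamma'|-w,2\zeta)$.

Define $\G$-measurable functions by $\chi^{(0)}=0$ and $\chi^{(n)}=\Phi(\chi^{(n-1)}\circ\tau)$. Iterating the last bound gives
\[
|\chi^{(n)}-\chi|\le\sup_{k\ge0}(2\zeta_k-S_kw).
\]
Since $\chi_1-\chi=v-m$ is integrable, $\chi_k/k$ converges a.e. The limit is $0$, because $\chi_k/k\to0$ in probability. Thus $\zeta_k=o(k)$, whereas $S_kw\sim k\int w\,d\mu$, and the supremum is finite a.e. So $\chi'=\limsup_n\chi^{(n)}$ is finite a.e.\ and satisfies $\chi'=\Phi(\chi'_1)$. The function $v'=m+\chi'_1-\chi'=\langle m+\chi_1'\rangle$ is bounded by $2w$.

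Now let $\gamma=\chi'-\chi$, so that \eqref{drift} holds with $\gamma'=\gamma_1$. Treating the cases $|\gamma_1|\ge\zeta$ and $|\gamma_1|<\zeta$ separately, we find
\[
w|\gamma_1|\le\gamma_1^2-\gamma^2+10w\zeta .
\]
Hence $S_n(w|\gamma_1|)\le\gamma_n^2+10S_n(w\zeta)$. By recurrence $\liminf_n|\gamma_n|<\infty$ a.e., so Birkhoff's theorem gives $\int w|\gamma_1|\,d\mu\le10\int w\zeta\,d\mu<\infty$. As $|\gamma|\le|\gamma_1|+3w$, it follows that $w\chi'\in L^1(\mu)$.

It remains to show that $m\in L^2(\mu)$. Let $\phi(x)=x^2$ for $|x|\le\Lambda$ and $\phi(x)=2\Lambda|x|-\Lambda^2$ otherwise. By convexity,
\[
B_\Lambda:=\phi(\chi_1'+m)-\phi(\chi'_1)-\phi'(\chi_1')m\ge0 ,
\]
and $B_\Lambda\to m^2$ pointwise as $\Lambda\to\infty$. With $F'=2|\chi'v'|+|v'|^2\in L^1(\mu)$ we have $\phi(\chi_1'+m)=\phi(\chi'+v')\le\phi(\chi')+F'$. Therefore
\[
S_nB_\Lambda\le\phi(\chi')+S_n\big(F'-\phi'(\chi'_1)m\big).
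\]
The function $\phi'(\chi_1')$ is bounded and $\G_1$-measurable, so $\int\phi'(\chi_1')m\,d\mu=0$. Birkhoff's theorem gives $\int B_\Lambda\,d\mu\le\int F'\,d\mu$, and Fatou's lemma finishes the proof.
\end{proof}

\section{Iterated weak invariance principle}

\subsection{Iterated weak invariance principle for martingales}

Let $(y_k)$ be reverse martingale differences for $(\G_k)$ under $\mu_\om$, and let $u_k$ be $\G_k$-measurable. We use the notation $S$, $\SS$ for these sequences too. Put $[y]_n=\sum_{k<n}|y_k|^2$. For $1<\kappa\le\infty$ and $b\in\{2,4\}$, with Lebesgue norms taken under $\mu_\om$,
\begin{align}
\big\|V^n_\kappa(|Sy|^2)^{1/2}\big\|_{b}&\le C_\kappa\big\|[y]_n^{1/2}\big\|_b,\label{lep}\\
\big\|V^n_\kappa(\SS(y,u))\big\|_{2b/(2+b)}&\le C_\kappa\big\|V^n_\kappa(|Su|^2)^{1/2}\big\|_2\,\big\|[y]_n^{1/2}\big\|_b .\label{para}
\end{align}
Indeed, when time is read from $n$ down to $0$, the transpose of $\SS_{i,j}(y,u)=\sum_ky_k\otimes S_{k+1,j}u$ is the It\^o integral of the increments of an adapted process against a martingale. In combination with the Burkholder--Davis--Gundy inequality, \eqref{lep} is L\'epingle's inequality, and \eqref{para} is the case $F=\delta f$, $r=\kappa$, $p_1=2\kappa$ of \cite[Theorem~1.1]{FZK}.

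In this subsection $m$ comes from a martingale decomposition and belongs to $L^2(\mu)$. We put $\Sigma=\int m\otimes m\,d\mu$, and define $\bM_n=(M_n,\mathbb M_n)$ like $\bW_n$, with $m$ in place of $v$.

\begin{lemma}\label{UI}
For a.e.\ $\om$ and all $\kappa>1$, the sequence $n^{-1}V_\kappa^n(|Sm|^2)$ is uniformly integrable under $\mu_\om$. So is $n^{-1}V^n_\kappa(\SS(m,u))$, provided that $u$ is $\G$-measurable and $\sup_nn^{-1}\E_\om V_\kappa^n(|Su|^2)<\infty$.
\end{lemma}

\begin{proof}
Write $m_k=y_k'+y_k''$, where $y_k'=m_k1_{\{|m_k|\le\Lambda\}}-\E_\om[m_k1_{\{|m_k|\le\Lambda\}}\mid\G_{k+1}]$. Then $|y_k'|\le2\Lambda$ and
\[
\limsup_{n\to\infty}n^{-1}\E_\om[y'']_n\le\int_{\{|m|>\Lambda\}}|m|^2\,d\mu .
\]
By \eqref{lep} and \eqref{para} with $b=4$, the contributions of $y'$ are bounded in $L^{4/3}$. By the same inequalities with $b=2$, the $L^1$ norms of the contributions of $y''$ are finite and have an upper limit that tends to $0$ as $\Lambda\to\infty$.
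\end{proof}

\begin{lemma}\label{mart}
For a.e.\ $\om$ and all $\kappa>1$ we have $\bM_n\to\bW^{\Sigma,0}$ in $d_\kappa$-mean.
\end{lemma}

\begin{proof}
The process $\tilde M_n(t)=n^{-1/2}S_{n-[nt],n}m$, $t\in[0,1]$, is a martingale under $\mu_\om$. Its quadratic covariation tends to $t\Sigma$ by Birkhoff's theorem. Its largest jump tends to $0$ in $L^2(\mu_\om)$ by Lemma~\ref{erg}. These are the hypotheses of the martingale functional CLT \cite[Theorem~7.1.4]{EK}, so $\tilde M_n$ converges weakly to $W$. For $L^2$-bounded martingales, weak convergence extends to the It\^o integrals \cite[Theorem~2.2]{KP}. Thus $(\tilde M_n,\int\tilde M_n(s-)\otimes d\tilde M_n(s))$ converges weakly to $\bW^{\Sigma,0}$.

At the times $t=k/n$, the process $\bM_n$ is obtained from this pair by the reversal $\bY\mapsto(Y_{1-t,1},\mathbb Y_{1-t,1}^T)$. Approximation by Riemann sums shows that the reversal preserves the law of $\bW^{\Sigma,0}$. Since the limit is continuous, $\bM_n$ converges weakly to $\bW^{\Sigma,0}$.

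By Skorokhod's representation we may assume that $d_\infty(\bM_n,\bW^{\Sigma,0})\to0$ a.s. For $1<\kappa'<\kappa$, the sequence $\|\bM_n\|_{\kappa'}$ is uniformly integrable by Lemma~\ref{UI}, and $\|\bW^{\Sigma,0}\|_{\kappa'}$ is integrable by Fatou's lemma. Now apply \eqref{interp}.
\end{proof}

For a matrix $E$, the error of the martingale approximation is measured by
\begin{equation}\label{Delta}
\Delta_{i,j}=|\chi_j-\chi_i|^2+|\SS_{i,j}v-\SS_{i,j}m-(j-i)E|\le2\Gamma_{i,j}(v)+2\Gamma_{i,j}(m)+(j-i)|E| .
\end{equation}

\begin{cor}\label{reduce}
Let $\kappa>1$. If $\E_\om V^n_\kappa(\Delta)=o(n)$ for a.e.\ $\om$, then $\bW_n\to\bW^{\Sigma,E}$ in $d_\kappa$-mean for a.e.\ $\om$.
\end{cor}

\begin{proof}
The $d_\kappa$-distance between $\bW_n$ and $(M_n,\mathbb M_n+tE)$ is at most $n^{-1}V_\kappa^n(\Delta)$ plus $|E|$ times the $\kappa$-variation of $t-[nt]/n$. This variation tends to $0$ by \eqref{interp}. Apply Lemma~\ref{mart} and glue the couplings.
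\end{proof}

\subsection{Iterated weak invariance principle via inducing}

In the following theorem the norms of $v_\om$ and $\chi_\om$ may depend on $\om$ in an arbitrary measurable way.

\begin{theorem}\label{iff}
Let $v$ have a martingale decomposition \eqref{dec} with $v_\om,\chi_\om\in L^2(\mu_\om)$ for a.e.\ $\om$. For each $1<\kappa\le\infty$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\sup_n\E_\om\|\bW_n\|_\kappa<\infty$ for $\om$ in a set of positive measure;
\item[(b)] there are matrices $\Sigma,E$ such that $\bW_n\to\bW^{\Sigma,E}$ in $d_\kappa$-mean for a.e.\ $\om$.
\end{enumerate}
In that case $m\in L^2(\mu)$ and $\Sigma=\int m\otimes m\,d\mu$. For $\kappa=\infty$, the bound in \textup{(a)} is equivalent to $\E_\om\max_{k\le n}(|S_kv|^2+|\SS_kv|)=O(n)$.
\end{theorem}

\begin{proof}
The last sentence follows from $\SS_{i,j}v=\SS_jv-\SS_iv-S_iv\otimes S_{i,j}v$. Also (b) implies (a), since $\|\bW^{\Sigma,E}\|_\kappa$ and each $\|\bW_n\|_\kappa$ are integrable. Assume (a), and choose $\Lambda$ so that
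\[
\Omega_*=\big\{\om:\ \E_\om|\chi|^2\le\Lambda\ \text{ and }\ \E_\om V^n_\kappa(\Gamma(v))\le\Lambda n\ \text{ for all }n\big\}
\]
has positive measure. Let $R$ be the first return time of $\sigma$ to $\Omega_*$. Kac's formula states that $\int_{\Omega_*}\sum_{k<R}\phi\circ\sigma^k\,d\PP=\int\phi\,d\PP$ for $\phi\ge0$. In particular $\int_{\Omega_*}R\,d\PP=1$.

\emph{Step 1: the martingale part.} For $\om\in\Omega_*$ we have $\E_\om|\chi_R|^2\le\Lambda$, since $\sigma^R\om\in\Omega_*$. By orthogonality and \eqref{dec},
\[
\sum_{k<R}\E_{\sigma^k\om}|m|^2=\E_\om|S_Rm|^2\le3\,\E_\om\big(|S_Rv|^2+|\chi|^2+|\chi_R|^2\big)\le9\Lambda R .
\]
Kac's formula gives $m\in L^2(\mu)$. Moreover $\E_\om V_\kappa^R(\Gamma(m))\le CR$, by \eqref{lep} and \eqref{para}.

\emph{Step 2: the matrix $E$.} Define $Q$ on $\Omega_*\times M$ by
\[
Q=R+|\chi|^2+V^R_\kappa(\Gamma(v))+V_\kappa^R(\Gamma(m)),
\]
and put $Q=0$ elsewhere. Then $Q\in L^1(\mu)$. Let $h=\chi\otimes v-m\otimes\chi_1$; this function need not be integrable. On $\Omega_*\times M$, the identities \eqref{dec} and \eqref{main} give
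\[
|\chi_k|^2+|S_kh|\le CQ\qquad(0\le k\le R).
\]
We may therefore set $E=\int_{\Omega_*\times M}S_Rh\,d\mu$. The function $H=1_{\Omega_*}S_R(h-E)$ is integrable and has mean zero. By \eqref{Delta} we also have, on $\Omega_*\times M$,
\begin{equation}\label{block}
V^R_\kappa(\Delta)+\max_{k\le R}\big(|\chi_k|^2+|S_k(h-E)|\big)\le CQ .
\end{equation}

\emph{Step 3: the error.} Let $\om\in\Omega_*$. For $k\ge0$ let $\underline k$ be the largest $l\le k$ with $\sigma^l\om\in\Omega_*$. Then
\[
S_{i,j}(h-E)=S_{\underline i,\underline j}H-S_{\underline i,i}(h-E)+S_{\underline j,j}(h-E).
\]
Together with \eqref{main} and \eqref{block}, this yields
\begin{equation}\label{long}
\Delta_{i,j}\le C\big(Q_{\underline i}+Q_{\underline j}\big)+C\,|S_{i,j}m|\big(Q_{\underline i}+Q_{\underline j}\big)^{1/2}+|S_{\underline i,\underline j}H| .
\end{equation}
Put $Q^*_n=\|(Q_k)_{0\le k\le n}\|_{\ell^\kappa}$, and consider a partition of $[0,n]$ into intervals $[i,j]$. An interval with $\underline i=\underline j$ lies between two consecutive returns. By \eqref{block}, these intervals contribute at most $CQ_n^*$ to the $\ell^\kappa$ norm. Among the other intervals, each return time occurs at most once as $\underline i$ and at most once as $\underline j$, and the intervals $[\underline i,\underline j]$ do not overlap. So \eqref{long} and the Cauchy--Schwarz inequality give
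\[
V^n_\kappa(\Delta)\le CQ^*_n+C\big(Q_n^*\,V_\kappa^n(|Sm|^2)\big)^{1/2}+V^n_\kappa(SH).
\]
By Lemmas~\ref{erg} and~\ref{UI}, $\E_\om V^n_\kappa(\Delta)=o(n)$ for a.e.\ $\om\in\Omega_*$. Almost every environment has the form $\sigma^l\om$ with such an $\om$ and $l\ge0$, and $\E_{\sigma^l\om}V_\kappa^n(\Delta)\le\E_\om V^{n+l}_\kappa(\Delta)$. Corollary~\ref{reduce} now gives (b).
\end{proof}

\subsection{Iterated weak invariance principle via martingale reduction}

From now on $\chi$ need not be square integrable on fibers. We write $o_\om(\cdot)$ for an estimate in $\mu_\om$-probability. A sequence of processes $Y_n$ on $[0,1]$ is \emph{asymptotically equicontinuous} if $\sup_{|t-s|\le\delta}|Y_n(t)-Y_n(s)|$ tends to $0$ in probability as first $n\to\infty$ and then $\delta\to0$.

\begin{lemma}\label{small}
Let \eqref{dec} be a martingale decomposition with $m\in L^2(\mu)$. For a.e.\ $\om$ the following hold under $\mu_\om$.
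\begin{enumerate}
\item[(i)] If $W_n$ is asymptotically equicontinuous, then $\max_{k\le n}|\chi_k|=o_\om(\sqrt n)$.
\item[(ii)] If $\chi$ is $\G$-measurable and $\max_{k\le n}|\chi_k|=o_\om(\sqrt n)$, then
\[
V^n_\infty\big(\SS v-\SS m-S(\chi\otimes v)\big)=o_\om(n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{mart}, the process $n^{-1/2}(\chi_{[nt]}-\chi)=W_n(t)-M_n(t)$ is asymptotically equicontinuous. Choose $\Lambda$ with $\mu(|\chi|\le\Lambda)>0$. By Birkhoff's theorem, almost surely every $k\le n$ lies within distance $o(n)$, uniformly in $k$, of some $l\le n$ with $|\chi_l|\le\Lambda$. The claim follows.

(ii) The last two terms in \eqref{main} are $o_\om(n)$ uniformly in $i,j\le n$. It remains to bound $S_{i,j}(m\otimes\chi_1)$. Fix $\delta>0$. With probability tending to one, $m_k\otimes\chi_{k+1}$ equals $m_k\otimes\chi_{k+1}1_{\{|\chi_{k+1}|\le\delta\sqrt n\}}$ for all $k<n$. The latter are reverse martingale differences. By Doob's inequality, the maximum of their sums over subintervals of $[0,n]$ has $L^2(\mu_\om)$ norm at most $C_\om\delta n$. Let $\delta\to0$.
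\end{proof}

\begin{theorem}\label{weak}
Let \eqref{dec} be a martingale decomposition with $m\in L^2(\mu)$ and $\chi$ $\G$-measurable, and put $\Sigma=\int m\otimes m\,d\mu$. For a.e.\ $\om$ and every matrix $E$, the processes $\bW_n$ converge weakly under $\mu_\om$ to $\bW^{\Sigma,E}$ if and only if
\[
\max_{k\le n}|\chi_k|=o_\om(\sqrt n)\qquad\text{and}\qquad\max_{k\le n}|S_k(\chi\otimes v)-kE|=o_\om(n).
\]
\end{theorem}

\begin{proof}
Sufficiency follows from Lemmas~\ref{mart} and~\ref{small}(ii). Conversely, weak convergence gives the first condition by Lemma~\ref{small}(i), so $W_n-M_n\to0$ uniformly in probability. The pairs $(\bW_n,\bM_n)$ are tight, and every limit point has the form $((W,\mathbb W),(W,\mathbb M))$. The It\^o integral $\int W\otimes dW$ is almost surely a measurable function of $W$. The two marginal laws therefore force $\mathbb W(t)-\mathbb M(t)=tE$. Hence $\mathbb W_n(t)-\mathbb M_n(t)\to tE$ uniformly in probability, and Lemma~\ref{small}(ii) gives the second condition.
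\end{proof}

\begin{remark}
If $v_\om,\chi_\om\in L^2(\mu_\om)$ a.e., the hypothesis $m\in L^2(\mu)$ holds as soon as $\E_\om|S_nv|^2=O(n)$ on a set of positive measure. This is Step~1 in the proof of Theorem~\ref{iff}.
\end{remark}

\begin{theorem}\label{suff}
Let \eqref{dec} be a martingale decomposition with $m\in L^1(\mu)$, and suppose that \eqref{w} holds for some $\G$-measurable $w>0$. Then $m\in L^2(\mu)$, and there is a matrix $E$ such that, for a.e.\ $\om$ and all $\kappa>1$,
\[
\bW_n\to\bW^{\Sigma,E}\quad\text{in $d_\kappa$-mean},\qquad\text{where }\Sigma=\int m\otimes m\,d\mu .
\]
\end{theorem}

\begin{proof}
Take $v',\chi'$ from Lemma~\ref{adapt} and put $g=\chi-\chi'$. Then $v=v'+g\circ\tau-g$ and $|g_1|\le|g|+Cw$. Let
\[
F=w(w+|\chi|+|\chi'|)\in L^1(\mu),\qquad Z_{i,j}=(S^*_{i,j}m)^2+S_{i,j}F .
\]
Lemma~\ref{path}(i), applied to the decompositions of $v$ and $v'$, gives
\begin{equation}\label{first}
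|S_{i,j}v|^2+|S_{i,j}v'|^2+(\osc_{i,j}\chi')^2+(\osc_{i,j}g)^2\le CZ_{i,j}.
\end{equation}
By Lemma~\ref{ident}, the differences $\SS_{i,j}v'-\SS_{i,j}(m,v')$ and $\SS_{i,j}v-\SS_{i,j}v'$ consist of sums of the kind treated in Lemma~\ref{path}(ii), or of their transposes. Using \eqref{first} we obtain
\[
\Gamma_{i,j}(v)\le CZ_{i,j}+|\SS_{i,j}(m,v')| .
\]
Now $V^n_\kappa(Z)\le V^n_\kappa(|Sm|^2)+S_nF$, so $n^{-1}V^n_\kappa(Z)$ is uniformly integrable under $\mu_\om$ by Lemmas~\ref{erg} and~\ref{UI}. In view of \eqref{first}, Lemma~\ref{UI} applies with $u=v'$. It follows from \eqref{Delta} that $n^{-1}V_\kappa^n(\Delta)$ is uniformly integrable for every $\kappa>1$ and every choice of $E$.

By \eqref{first}, Lemma~\ref{mart} and Birkhoff's theorem for $F$, the normalized sums of both $v$ and $v'$ are asymptotically equicontinuous. Lemma~\ref{small}(i) shows that the maxima of $|\chi_k|$, $|\chi_k'|$ and $|g_k|$ over $k\le n$ are $o_\om(\sqrt n)$. Apply Lemma~\ref{small}(ii) to $v'$, and \eqref{main} to $v=v'+g\circ\tau-g$. This gives
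\[
V^n_\infty(\SS v-\SS m-Sh')=o_\om(n),\qquad h'=\chi'\otimes v'+g\otimes v-v'\otimes g_1 .
\]
Since $|h'|\le CF$, we may set $E=\int h'\,d\mu$, and then $V^n_\infty(\Delta)=o_\om(n)$. By \eqref{interp} and uniform integrability, $\E_\om V^n_\kappa(\Delta)=o(n)$ for all $\kappa>1$. Corollary~\ref{reduce} completes the proof.
\end{proof}

\section{Examples}

\subsection{Nonuniform decay of correlations}

In this subsection $\G=\mathcal F\otimes\mathcal B$ and $\int v_\om\,d\mu_\om=0$ for a.e.\ $\om$. Suppose first that \eqref{decay} holds with $A_n=\lambda^n$, $\lambda<1$, and that $K$ and $\|v_\om\|_{\mathcal H}$ are tempered, that is, grow subexponentially along almost every two-sided orbit. This is the usual situation for cocycles that expand on average~\cite{DS,DHS}. Then \eqref{chi} converges in $L^\infty(\mu_\om)$, and Theorem~\ref{iff} applies without a scaling condition.

The next result gives conditions that can be read off from the decay rate.

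\begin{theorem}\label{range}
Let $c\ge1$ and $N$ be measurable functions on $\Omega$ such that, almost everywhere,
\[
\|v_\om\|_{L^\infty(\mu_\om)}\le c(\om),\qquad\sum_{n\ge0}\|L_\om^{(n)}v_\om\|_{L^1(\mu_{\sigma^n\om})}\le c(\om)N(\om).
\]
Suppose that $c\in L^p(\PP)$ and $N\in L^q(\PP)$ with $\frac2p+\frac1q\le1$. Then $\bW_n\to\bW^{\Sigma,E}$ in $d_\kappa$-mean for a.e.\ $\om$ and all $\kappa>1$, where $E$ is given by \eqref{green} and $\Sigma=\int v\otimes v\,d\mu+E+E^T$.

In particular, this conclusion holds under \eqref{decay}, \eqref{moments} and \eqref{sharp}.
\end{theorem}

\begin{proof}
The numbers $\rho_n(\om)=\|L^{(n)}_\om v_\om\|_{L^1(\mu_{\sigma^n\om})}$ decrease to $0$. Let $c^*=\sup_n\frac1n\sum_{k<n}c\circ\sigma^k$. As $p\ge2$, the dominated ergodic theorem gives $c^*\in L^p(\PP)$. Summation by parts and H\"older's inequality yield
\[
\int\sum_{n\ge0}\rho_n\cdot(c\circ\sigma^n)\,d\PP\le\int c^*\sum_{n\ge0}\rho_n\,d\PP\le\int c^*cN\,d\PP<\infty .
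\]
By invariance of $\PP$, the series \eqref{chi} converges absolutely and $\int c\,|\chi|\,d\mu<\infty$. So $\chi,m\in L^1(\mu)$, and Theorem~\ref{suff} applies with $w=c$. Lemma~\ref{GK} identifies the limit, since $|\E_\om[v\otimes v_n]|\le\rho_n(\om)c(\sigma^n\om)$.

For the last assertion take $c=1+\sum_\beta\|v^\beta_\om\|_{\mathcal H}$, $N=1+K\sum_nA_n$ and $\frac1q=\frac1r+\frac1{q_0}$.
\end{proof}

\begin{remark}
Explicit rates give more, because $\rho_n\le c$. Let $K\ge1$. If $A_n=n^{-s}$ with $s>1$, one may take $N=CK^{1/s}$. If $A_n=\lambda^n$, one may take $N=C(1+\log K)$. Thus, under exponential decay, $\log K\in L^1(\PP)$ suffices for observables with bounded $\mathcal H$-norm.

Theorem~\ref{range} also covers the hypotheses of the quenched CLT in~\cite{DHL}: summable memory loss in $L^1$, a prefactor in $L^r$, Lipschitz norms in $L^p$, and $\frac1p+\frac1r\le\frac12$. It therefore applies to the random intermittent maps for which that CLT is proved.
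\end{remark}

\subsubsection{Application to homogenization}

Let $a\colon\R^d\to\R^d$, and let $b\colon\R^d\to\R^{d\times e}$ have columns $b^1,\dots,b^e$. Starting from a fixed $x_0\in\R^d$ and from $y_0$ with law $\mu_\om$, define
\[
x_{k+1}=x_k+\epsilon^2a(x_k)+\epsilon\,b(x_k)\,v_{\sigma^k\om}(y_k),\qquad y_{k+1}=T_{\sigma^k\om}y_k ,
\]
and put $\hat x^\epsilon(t)=x_{[t/\epsilon^2]}$.

\begin{theorem}\label{homog}
Let $0<\eta<1$, and let $a$ and $b$ be locally of class $C^{1+\eta}$ and $C^{2+\eta}$. Suppose that $\bW_n\to\bW^{\Sigma,E}$ in $d_\kappa$-mean under $\mu_\om$ for some $1<\kappa<1+\eta/2$. This holds for a.e.\ $\om$ under Theorem~\ref{iff}\textup{(a)} with such a $\kappa$, and under the hypotheses of Theorem~\ref{suff} or~\ref{range}. If the solution of the It\^o equation
\[
dZ=\Big(a+\sum_{\beta,\gamma=1}^eE^{\beta\gamma}(Db^\gamma)\,b^\beta\Big)(Z)\,dt+b(Z)\,dW,\qquad Z(0)=x_0,
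\]
does not explode, then $\hat x^\epsilon$ converges weakly to $Z$ in $D([0,\infty),\R^d)$ as $\epsilon\to0$.
\end{theorem}

\begin{proof}
First let $a$ and $b$ have finite global $C^{1+\eta}$ and $C^{2+\eta}$ norms. We use the following deterministic result \cite[Section~4]{CFKMZ}, which builds on~\cite{FZ}. If $U$ is a real c\`adl\`ag path of finite $\kappa$-variation and $\|\bY\|_\kappa<\infty$, then the forward rough differential equation
\[
dx=a(x^-)\,dU+b(x^-)\,d\bY
\]
has a unique solution for each initial value. The solution depends continuously, in the uniform norm, on $U$ in $\kappa$-variation and on $\bY$ in $d_\kappa$.

Take $U(t)=\epsilon^2[t/\epsilon^2]$ and $\bY=\bW_{1/\epsilon^2}$. The second level increment across a single jump is $\epsilon^2\SS_{k,k+1}v=0$, so the solution is $\hat x^\epsilon$. For $U(t)=t$ and $\bY=\bW^{\Sigma,E}$ the solution is $Z$. Indeed, rough and It\^o integrals agree for the It\^o lift \cite[Chapters~5 and~9]{FH}, and the term $tE$ produces the stated drift. As $\epsilon\to0$ the first drivers converge to the second in probability, under a suitable coupling, on any compact interval. This proves the claim.

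In general, modify $a$ and $b$ outside a large ball. On a given compact interval, $Z$ stays well inside the ball with probability close to one. The same then holds for the modified $\hat x^\epsilon$ when $\epsilon$ is small, and on that event the modification has no effect.
\end{proof}

\begin{remark}
The sums $n^{-l/2}\sum_{k_1<\dots<k_l<[nt]}v_{k_1}\otimes\dots\otimes v_{k_l}$, for $l$ up to any fixed order, solve a triangular affine system of the above form. By Theorem~\ref{homog}, iterated sums of all orders converge jointly.
\end{remark}

\subsection{Invertible maps}

Taking $\Omega$ to be a point answers the question in \cite[Section~3]{GM}.

\begin{cor}
Let $T$ be an invertible ergodic probability preserving map, let $T^{-1}\G\subset\G$, and write $\E_0=\E[\,\cdot\mid\G]$. If $v$ is bounded, has mean zero, and satisfies
\[
\sum_{n\ge1}\|\E_0(v\circ T^{-n})\|_1+\sum_{n\ge0}\|\E_0(v\circ T^n)-v\circ T^n\|_1<\infty,
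\]
then $\bW_n\to\bW^{\Sigma,E}$ in $d_\kappa$-mean for all $\kappa>1$, with $E$ given by \eqref{green}.
\end{cor}

\begin{proof}
The hypothesis provides a martingale decomposition with $m,\chi\in L^1$; see \cite[Section~3.1]{GM}. Apply Theorem~\ref{suff} with $w=1+\|v\|_\infty$. If $n=k+l$ with $l=[n/2]$, then
\[
\Big|\int v\otimes v_n\,d\mu\Big|=\Big|\int v_{-k}\otimes v_l\,d\mu\Big|\le\|v\|_\infty\big(\|\E_0v_{-k}\|_1+\|v_l-\E_0v_l\|_1\big).
\]
This is summable in $n$, so Lemma~\ref{GK} applies.
\end{proof}

\subsection{Sharpness}

Both counterexamples come from one construction. Choose positive probabilities $(\pi_j)_{j\ge1}$ and integers $\ell_j,n_j\ge1$, $k_j\ge2$ with $\sum_j\pi_j\ell_jn_j<\infty$. Let $(\Omega,\PP,\sigma)$ be the Kakutani tower over the two-sided Bernoulli shift with weights $\pi_j$, with height $4\ell_jn_j$ over the symbol $j$. Let $\Omega_j$ be the column over this symbol, so that $\PP(\Omega_j)$ is proportional to $\pi_j\ell_jn_j$. Divide $\Omega_j$ into $n_j$ \emph{cycles} of $4\ell_j$ consecutive levels.

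Take $M=[0,1)$, $\mu_\om$ equal to Lebesgue measure, and $\mathcal H=\mathrm{BV}$. On the last level of each cycle in $\Omega_j$ let $T_\om x=k_jx\bmod1$. Elsewhere let $T_\om$ be the identity. The fibers of a $\tau$-invariant set are tail events of a sequence of independent digits, so $\mu$ is ergodic.

Let $\nu_n(\om)$ count the cycles that end during the first $n$ steps. The transfer operator of each expanding step at least halves the variation. So the left side of \eqref{decay} is at most $2^{-\nu_n}\|\varphi\|_{\mathcal H}$. For $s>1$ put $B=\max(1,\sup_nn^s2^{-\nu_n})$. If $G_0,G_1,\dots$ are the lengths of the current and subsequent cycles, then $\nu_n=i$ implies $n\le(i+1)\max_{l\le i}G_l$. These $i+1$ cycles lie in the current column or the next $i$ columns. The symbols of the later columns have law $\pi_j\le C\,\PP(\Omega_j)$. Hence, for $0<q<\infty$,
\begin{equation}\label{B}
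\int B^q\,d\PP\le1+C\sum_{i\ge0}2^{-iq}(i+1)^{sq+1}\sum_j\PP(\Omega_j)\,\ell_j^{sq}.
\end{equation}

On $\Omega_j$ put $\xi=1_{[0,1/k_j)}-1_{[1/k_j,2/k_j)}$. Under $\mu_\om$ the value of $\xi$ along an orbit is constant within a cycle, and the values in different cycles are independent. Given amplitudes $\theta_j>0$ and signs $\epsilon_j$, define $v=\theta_j\xi\,\mathbf u$ on $\Omega_j$, where $\mathbf u\in\R^2$ equals
\[
(1,0),\quad(0,\epsilon_j),\quad(-1,0),\quad(0,-\epsilon_j)
\]
on the four successive quarters of each cycle. Thus the sums of $v$ traverse a square during every cycle. Let $\alpha_j=(\ell_j\theta_j)^2$, and start the sums at the beginning of a cycle. Then each complete cycle adds $0$ to $Sv$ and $\epsilon_j\alpha_j\xi^2$ to the entry $\SS^{12}v$. Within a cycle, $|Sv|^2\le2\alpha_j\xi^2$, and the partial increment of $\SS^{12}v$ lies between $0$ and its final value. An incomplete first cycle will not affect any of the limits below. The expanding step annihilates $\xi$, so \eqref{chi} is a finite sum and $\chi_\om$ is bounded.

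\begin{theorem}\label{counter}
Let $p,r\in(0,\infty]$ and $q_0\in[1,\infty]$ satisfy $\frac2p+\frac1r+\frac1{q_0}>1$. There are a random dynamical system with $\mu$ ergodic and fiberwise centered observables $\tilde v$, $v$ that satisfy \eqref{decay} and \eqref{moments} with $\mathcal H=\mathrm{BV}$, such that for a.e.\ $\om$:
\begin{enumerate}
\item[(i)] $n^{-1/2}S_n\tilde v$ is not tight under $\mu_\om$;
\item[(ii)] $v$ satisfies the WIP with $\Sigma=0$, but $\mathbb W_n^{12}(1)\to\infty$ $\mu_\om$-a.s.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\frac1q=\frac1r+\frac1{q_0}$. Choose $t<1$ with $t(\frac2p+\frac1q)>1$, and then $1<s<1/t$. Take
\[
k_j=2,\quad\epsilon_j=1,\quad\theta_j=2^{tj/p},\quad\ell_j=\lceil2^{tj/q}\rceil,\quad n_j=\lceil\ell_j\theta_j^2\rceil,
\]
and $\pi_j$ proportional to $2^{-j}/(\ell_jn_j)$. Then $\PP(\Omega_j)=2^{-j}$. Let $\tilde v=\theta_j\xi$ on $\Omega_j$. The $\mathcal H$-norms of both observables belong to $L^p(\PP)$. If $q<\infty$, then $B\in L^q(\PP)$ by \eqref{B}, and we take $K=B^{q/r}$ and $A_n=B^{q/q_0}n^{-s}$. If $q=\infty$, then $\ell_j=1$ and $B$ is bounded, and we take $K=B$ and $A_n=n^{-s}$. So \eqref{decay} and \eqref{moments} hold.

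Since $\sum_j\PP(\Omega_j)\ell_j\theta_j^2=\infty$, Birkhoff's theorem shows that the sum of the $\alpha_j$ over the cycles completed by time $n$, divided by $n$, tends to infinity. As $\xi^2=1$, this proves that $\mathbb W_n^{12}(1)\to\infty$. It also shows that $n^{-1}\E_\om|S_n\tilde v|^2\to\infty$. Now $S_n\tilde v$ is a linear combination of independent symmetric signs, so (i) follows from the Paley--Zygmund inequality.

Finally, $\sum_j\pi_j\alpha_j\le\sum_j\pi_j\ell_jn_j<\infty$. Hence the value of $\alpha_j$ in the $i$th column visited is $o(i)$ almost surely. It follows that $\|S_nv\|_{L^\infty(\mu_\om)}=o(\sqrt n)$, which completes (ii).
\end{proof}

Our last result shows that the bound in Theorem~\ref{iff}(a) cannot be weakened to tightness, even if one asks only for weak convergence.

\begin{proposition}\label{tight}
There are a random dynamical system and an observable $v\in L^2(\mu)$, with $v_\om$ and $\chi_\om$ bounded for a.e.\ $\om$, such that for a.e.\ $\om$ the following hold. The sequence $\bW_n$ is tight under $\mu_\om$, all its limit points have the form $\bW^{0,E}$, and it does not converge.
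\end{proposition}

\begin{proof}
Take $\pi_j=2^{-j}$, $n_j=1$, $\ell_j=j$, $k_j=2^{9j+1}$, and choose $\theta_j$ so that $\alpha_j=2^{10j}/j$. Choose the signs so that $s_J=\sum_{j\le J}\epsilon_j/j$ is bounded and has no limit. Then $\int|v|^2\,d\mu\le C\sum_jj^{-2}<\infty$.

Let $j_0,j_1,\dots$ be the symbols of the successive cycles, and let $\zeta_l$ be the value of $\xi^2$ in the $l$th cycle. Under $\mu_\om$ the $\zeta_l$ are independent Bernoulli variables with means $2^{-9j_l}$. By Hoeffding's inequality and the Borel--Cantelli lemma, for a.e.\ $\om$ and all large $n$,
\[
\big|\#\{l<i:j_l=j\}-i2^{-j}\big|\le n^{3/5}\qquad\text{for all }i,j\le n .
\]
Let $J=J(n)$ be the least integer with $2^{10J}\ge n\log n$. Grouping the cycles by symbol, we obtain, uniformly in $i\le n$,
\begin{align*}
\sum_{l<n,\ j_l>J}\E_\om\zeta_l&=O\big(n2^{-10J}+n^{3/5}2^{-9J}+n2^{-9n}\big)=o(1),\\
\sum_{l<n,\ j_l\le J}\alpha_{j_l}^2\,\E_\om\zeta_l&=O\big(n2^{10J}J^{-2}\big)=o(n^2),\\
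\sum_{l<i,\ j_l\le J}\epsilon_{j_l}\alpha_{j_l}\E_\om\zeta_l&=is_J+O\big(n^{3/5}2^J\big)=is_J+o(n).
\end{align*}
The first line allows us to discard the cycles with $j_l>J$. The other two, with Markov's and Kolmogorov's inequalities, give
\[
\max_{l<n}\alpha_{j_l}\zeta_l=o_\om(n),\qquad\max_{i\le n}\Big|\sum_{l<i}\epsilon_{j_l}\alpha_{j_l}\zeta_l-is_J\Big|=o_\om(n).
\]
The mean length of a cycle is $8$, so $k/8+o(k)$ cycles are completed by time $k$. Therefore $W_n\to0$ and $\mathbb W_n^{12}(t)-ts_{J(n)}/8\to0$, uniformly in probability. By \eqref{sym}, $\mathbb W_n(t)+\mathbb W_n(t)^T\to-t\int v\otimes v\,d\mu$ in the same sense. So $\bW_n$ is uniformly close in probability to $\bW^{0,E_n}$ for a bounded sequence of matrices $E_n$. Since $J(n)$ takes every large integer value, this sequence has no limit.
\end{proof}

\end{document}
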